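\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of coupled parallel queues with general \\ service times and without uniform limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes the stability of a finite system of queues in which the speed of each server decreases with the lengths of the other queues. The input is stationary and ergodic with finite loads, each queue uses first-come first-served or processor sharing, and the speeds need not converge as the queues grow. Under a one-sided condition on how a speed depends on its own queue, we give an exact criterion for stability that survives small increases of the service requirements. For Poisson arrivals, and for a class of allocations containing both those with uniform limits and the continuous homogeneous ones, the same criterion determines the ordinary stability region up to its boundary. This extends a theorem of Borst, Jonckheere and Leskel\"a in the two directions they left open. Counterexamples show that the conditions we add cannot be dropped.
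\end{abstract}

\noindent {\bf Keywords:} stability, coupled processors, stationary ergodic input, processor sharing, saturation, Lyapunov function

\vspace{1ex}

\noindent {\bf AMS Subject Classification:} 60K25, 90B22, 60G10

\section{Introduction}

In many service systems the speed of a server depends on the congestion elsewhere. The standard example is a cellular network, where the active users of one cell interfere with those of the neighboring cells~\cite{BBHP}. We model such a system by $N$ parallel queues, with queue $i$ served at total rate $\phi_i(x)$ when the vector of queue lengths is $x$, and we ask for which loads the queue lengths remain tight.

A fruitful approach, going back to Rao and Ephremides~\cite{RE} and Szpankowski~\cite{Sz}, is to compare the system with smaller ones in which some queues are saturated. For Poisson arrivals and exponential service requirements, Borst, Jonckheere and Leskel\"a~\cite[Theorem~4]{BJL} found in this way the stability region, up to its boundary, when each $\phi_i$ decreases in the other queue lengths and has uniform limits at infinity. They asked whether the uniform limits and the exponential distribution can be dispensed with. Hansen, Reynolds and Zachary~\cite{HRZ} obtained related conditions, and expected them to persist qualitatively for all distributions with finite means.

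Uniform limits exclude even the allocation $\phi_i(x)=x_i/\sum_j x_j$. Homogeneous allocations have since been studied in Markovian models by Jonckheere and Shneer~\cite{JS}, Shneer and Stolyar~\cite{SS}, and Popineau and Shneer~\cite{PS}. The last of these papers gives an instability condition for monotone rates that are homogeneous on the fluid scale. For stationary ergodic input, the classical tools are Loynes' construction~\cite{Lo} and the saturation rule of Baccelli and Foss~\cite{BF}, and Moyal~\cite{Mo} has treated a single processor sharing queue with state-dependent speed.

In this paper we remove both assumptions at once. We define a region $\cS(\phi)$ in terms of saturated systems with fewer queues. For any stationary ergodic input, it is exactly the set of loads at which the system is stable and remains so under small perturbations of the service requirements (Theorem~\ref{thm:robust}). For Poisson arrivals, arbitrary service distributions with finite means, and allocations that gain nothing when long queues are scaled up, some queues grow linearly outside its closure (Theorem~\ref{thm:sharp}). Under uniform limits, $\cS(\phi)$ reduces to a union over orderings of the queues, and we recover the theorem of~\cite{BJL} as a special case (Theorem~\ref{thm:uniform}). The question of~\cite{BJL} also has a negative side: without an additional monotonicity assumption, their theorem is false for processor sharing with deterministic requirements.

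The main difficulty is that, without limits, the queue that is draining may change arbitrarily often as the state moves out to infinity. We record these changes by a monotone path, an idea borrowed from the small-gain theory of Dashkovskiy, R\"uffer and Wirth~\cite{DRW}. We then build a Lyapunov function whose Lipschitz constant does not depend on the path, which allows us to work with first moments only.

Section~\ref{sec:model} introduces the model and two notions of stability. Section~\ref{sec:schedules} develops comparison and drift results, and Section~\ref{sec:results} proves the three theorems, starting from the most general. Section~\ref{sec:applications} contains applications and counterexamples, and Section~\ref{sec:conclusion} lists what remains open.

\section{Model description}
\label{sec:model}

\subsection{Parallel queues with general input}

Customer $k\in\Z$ of queue $i$ arrives at time $t_{i,k}$, where $\dots<t_{i,0}\le 0<t_{i,1}<\cdots$, and requires an amount $\sigma_{i,k}>0$ of service. We usually omit the index $i$. The $N$ marked point processes are jointly stationary and ergodic, with intensities $\lambda_i\in(0,\infty)$. The \emph{load} of stationary marks $a_k\ge0$ in a queue is $\E\sum_{0<t_k\le1}a_k$. We assume that the loads $\rho_i=\lambda_i\E^0\sigma_{i,0}$ of the requirements are finite, where $\E^0$ is the Palm expectation for the queue in question. We vary $\rho_i$ by multiplying all requirements of queue $i$ by a constant. Up to a change of time scale, replacing $\rho$ by $c\rho$ is the same as speeding up all arrivals by the factor $c$.

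We speak of \emph{Poisson input} if the arrival streams are Poisson, the requirements of each queue are i.i.d., and all of these are independent. The distributions of the requirements are arbitrary.

Monotonicity is understood in the weak sense, and vectors are ordered coordinatewise. We write $e_i$ for the unit vectors, $e=(1,\dots,1)$, and $|x|=\sum_i x_i$. The allocation $\phi:\Z_+^N\to\R_+^N$ has coordinates bounded by $\|\phi\|<\infty$ and is \emph{partially decreasing}, meaning that $\phi_i(x)$ decreases in $x_j$ for each $j\ne i$. Each queue is either first-come first-served (FCFS) or processor sharing (PS). We assume throughout that
\begin{align}
 &\limsup_{x_i\to\infty}\ \sup_{x_j:\,j\ne i}\ [\phi_i(x+e_i)-\phi_i(x)]\le0
 &&\text{if queue $i$ is FCFS}, \tag{F}\\
 &\phi_i(x)/x_i\ \text{ is decreasing in } x_i\ge1
 &&\text{if queue $i$ is PS}. \tag{P}
\end{align}
Condition (F) says that one more customer in a long queue cannot raise its speed by a fixed amount. It is automatic under uniform limits. Condition (P) is the monotonicity used by Bonald and Prouti\`ere~\cite{BP}, and it implies the inequality in (F).

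The system \emph{started in $x$ at time $s$} initially holds, in each queue $i$, the last $x_i$ customers that arrived up to time $s$, with their full requirements. For $s=0$ we denote its queue length process by $X[x]$. With Poisson input, every nonpreemptive discipline that ignores the requirements gives $X[x]$ the same law as FCFS. For exponential requirements this remains true with preemption, so the model of~\cite{BJL} is covered without (P).

\subsection{Stability notions}

A process is \emph{stable} if its one-dimensional distributions form a tight family. We call the system \emph{robustly stable} if there is an $\epsilon>0$ such that $X[x]$ is stable for every $x$ whenever the requirements are replaced by $\sigma_k+a_k$, where $a_k\ge0$ are stationary marks with load at most $\epsilon$ in each queue. Taking $a_k=0$ shows that this implies stability from every initial state.

Here and below, \emph{stationary} means jointly stationary and ergodic with the input, possibly on a larger probability space. Countably many stationary objects can be realized together: make them conditionally independent given the input, and pass to an ergodic component. An independent Poisson process can always be adjoined, because it is mixing.

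We refer to~\cite{BB} for Palm calculus. We will use Campbell's formula in the following form. If the customers of a queue carry functions $f_k(t)\ge0$ in a stationary way, then
\begin{equation}
\label{eq:campbell}
 \E\sum_k f_k(0)\quad\text{equals the load of the marks}\quad \int f_k(t)\,dt.
\end{equation}

\section{Departure schedules}
\label{sec:schedules}

\subsection{Pathwise comparison}

It is convenient to let customers leave before their service is complete. A \emph{schedule} $d$ assigns to each customer a time $d_k\in[t_k,\infty]$, which must increase with $k$ in FCFS queues. Customer $k$ is present during $[t_k,d_k)$, and $X^d(t)$ is the resulting vector of queue lengths. The schedule is \emph{finite} if $X^d(t)$ is finite for all $t$. In that case $\phi$ and the disciplines determine the service rate of every customer present, and we let $w_k(d)$ be the total service received by $k$.

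A finite schedule is \emph{admissible} for the requirements $\sigma$ if $w_k(d)\le\sigma_k$ for all $k$. A schedule is stationary if the marks $d_k-t_k$ are, and a \emph{regime} is a stationary admissible schedule. In a stationary schedule the indicator of $\{X_i^d(t)<\infty\}$ is stationary and increasing in $t$. Hence each queue is a.s.\ always finite or a.s.\ always infinite. In the first case all its customers eventually leave, since otherwise a positive density of them would stay forever.

\begin{lemma}
\label{lem:lattice}
Let $d$ and $d'$ be finite schedules.
\begin{enumerate}[(i)]
\item If at some instant all customers present in $d$ are present in $d'$, then each of them is served at least as fast in $d$ as in $d'$.
\item If $d$ and $d'$ are admissible, then so is their maximum $d\vee d'$.
\item If $d^n\to d$ pointwise and all $d^n\le d'$, then $w_k(d)\le\liminf_n w_k(d^n)$.
\end{enumerate}
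\end{lemma}

\begin{proof}
In a PS queue the rate $\phi_i(x)/x_i$ decreases in all coordinates. In an FCFS queue, a customer who is present in $d$ and at the head in $d'$ is also at the head in $d$, and that queue has the same length in both schedules. This proves (i). If $d_k\ge d'_k$, then (i) gives $w_k(d\vee d')\le w_k(d)$, whence (ii). For $t$ outside the countable set of departure times of $d$, the customers present in $d^n$ are eventually those present in $d$. So (iii) follows from Fatou's lemma.
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let $d$ be a finite schedule, and suppose that all customers present in $d$ at time $s$ are present in the actual system. Suppose that each of them, and each later arrival, receives in $d$ after time $s$ strictly less than its remaining requirement in the actual system. Then the actual queue lengths are at least $X^d(t)$ for all $t\ge s$. Strictness is not needed if no actual departure coincides with an arrival.
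\end{lemma}

\begin{proof}
Otherwise there is a first time $t>s$ at which a customer $k$ with $d_k>t$ leaves the actual system. By Lemma~\ref{lem:lattice}(i), it has by then received at least its remaining requirement in $d$. This is impossible in the strict case. In the other case, its rate in $d$ is positive just before $t$. Departures of other customers cannot lower this rate, so it is still positive just after $t$, which is again a contradiction.
\end{proof}

With Poisson input, a slight increase of the requirements compensates for any change of the initial state.

\begin{lemma}
\label{lem:burst}
Assume Poisson input. Let $c>1$, $\epsilon>0$ and $x\in\Z_+^N$, and let $X'$ be the process with requirements $c\sigma$ and any initial state. There are a finite random time $T$ and a copy $\tilde X$ of $X[x]$, independent of $T$, such that
\[
 \pr\bigl(X'(T+t)\ge\tilde X(t)\ \text{for all } t\ge0\bigr)\ge1-\epsilon.
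\]
\end{lemma}

\begin{proof}
For $u>0$, let $T$ be the first positive multiple of $u$ such that each queue $i$ has at least $x_i$ arrivals in $(T-u,T]$. Let $\tilde X$ describe the system with requirements $\sigma$ started in $x$ at time $T$. It has the right law and is independent of $T$. In $X'$, each of its $|x|$ initial customers has received at most $\|\phi\|u$ by time $T$. For small $u$, this is less than $(c-1)\sigma_k$ for all of them with probability at least $1-\epsilon$, and Lemma~\ref{lem:comparison} applies.
\end{proof}

\subsection{A drift condition for long queues}

From now on $J$ is a nonempty set of queues and $I$ is its complement. We write $x=(y,m)$ with $y\in\Z_+^I$ and $m\in\Z_+^J$. The phrases ``$m\to\infty$'' and ``$m$ is large'' refer to $\min_j m_j$.

\begin{proposition}
\label{prop:drift}
Let $Y$ be a stationary process in $\Z_+^I$. Suppose that there are regimes whose queue lengths $X^n$ satisfy, as $n\to\infty$,
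\begin{enumerate}[(i)]
\item $X^n_j(0)\to\infty$ in probability for all $j\in J$,
\item $\pr(X_I^n(0)\le Y(0))\to1$.
\end{enumerate}
Then
\begin{equation}
\label{eq:bottleneck}
 \liminf_{m\to\infty}\ \max_{j\in J}\ \bigl[\E\phi_j(Y(0),m)-\rho_j\bigr]\le0.
\end{equation}
\end{proposition}

The proof rests on a deterministic lemma, proved in Appendix~\ref{app:lyapunov}. Its constants do not depend on the curve $q$.

\begin{lemma}
\label{lem:lyapunov}
Let $q_1,\dots,q_\nu$ be increasing homeomorphisms of $\R_+$, and let $c_1\ge\dots\ge c_\nu>c_{\nu+1}=0$. There is an increasing function $V:\R_+^\nu\to\R_+$ with the following properties for all $a,b\ge0$.
\begin{enumerate}[(i)]
\item $V(x+be)\le V(x)+\nu c_1b$.
\item Suppose that $x\ge ae$, that $x'\le x+be$, and that $x'\le q(s)$ for every $s$ such that $x\le q(s)+ae$. Then
\[
 V(x')-V(x)\le\max_{1\le l\le\nu}\,(\nu b\,c_{l+1}-a\,c_l).
\]
\end{enumerate}
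\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
By rescaling the unit of work in each queue we may assume $\E^0\sigma_0=1$, so that $\rho_j=\lambda_j$. Suppose that \eqref{eq:bottleneck} fails. Then there is a $\delta\le1/7$, with $1/\delta$ a positive integer, such that every large $m$ has an index $j=j(m)\in J$ with $\E\phi_j(Y(0),m)\ge(1+10\delta)\lambda_j$.

We observe $X=X^n$ on $[0,\tau]$, where $\tau\ge1$. Call an event \emph{likely} if its probability tends to one when we take $\liminf_n$ and then let $\tau\to\infty$. It is likely that the number $A_j$ of arrivals to queue $j$ in $(0,\tau]$ is at most $(1+\delta)\lambda_j\tau$. The occupation measure of $Y$ converges in total variation, the fraction of time with $X_I\not\le Y$ vanishes in probability by (ii), and $\phi_j(\cdot,m)$ is decreasing. Hence it is also likely that
\begin{equation}
\label{eq:service}
 \int_0^\tau\phi_j(X_I(t),m)\,dt\ge(1+9\delta)\lambda_j\tau
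\end{equation}
holds simultaneously for all large $m$, with $j=j(m)$.

\medskip
\emph{Step 1: constants.}
Put $\nu=|J|$, $C=1+\max_j\lambda_j/\delta$, and
\[
 \bar\sigma_k=(1+\delta)\sigma_k+\delta,\qquad \kappa_j(\theta)=\delta^3\lambda_j/(10\theta).
\]
Let $B(\theta)$ be the event that in some queue $j\in J$ the customers with $\bar\sigma_k>\kappa_j(\theta)$ together receive at least $\delta^2\lambda_j\tau/2$ units of service during $[0,\tau]$. By \eqref{eq:campbell}, admissibility and Markov's inequality, $\pr(B(\theta))\le\omega(\theta)$, where $\omega$ does not depend on $n$ or $\tau$, and $\omega(\theta)\to0$ as $\theta\to0$.

Set $c_{\nu+1}=0$. For $l=\nu,\dots,1$ in turn, choose $0<\theta_l\le\min(1,\delta\min_j\lambda_j)$ and $c_l$ so that
\[
 (1+\nu Cc_{l+1})\,\omega(\theta_l)\le\frac1{2\nu},\qquad c_l=\frac{1+\nu Cc_{l+1}}{\theta_l}.
\]
Let $\Theta$ be the largest $\theta_l$ for which $B(\theta_l)$ does not occur, and let $\Theta=0$ if there is none. Since $\nu Cc_{l+1}-\Theta c_l\le-1+(1+\nu Cc_{l+1})1(\Theta<\theta_l)$, we have
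\begin{equation}
\label{eq:mean}
 \E\max_l\,(\nu Cc_{l+1}-\Theta c_l)\le-1/2.
\end{equation}
Let $\xi$ be $\delta^{-2}$ times the number of arrivals in $(0,\tau]$ with $\sigma_k>K$. We fix $K\ge\max_{j,l}\kappa_j(\theta_l)$ so large that $\nu c_1\E\xi\le\tau/4$ for all $\tau$.

In the next two steps we give each queue $j\in J$ a stationary \emph{height} $H_j(t)\in\Z_+$ such that $H_j(0)\to\infty$ in probability as $n\to\infty$, and
\begin{equation}
\label{eq:crude}
 H_j(\tau)\le H_j(0)+C\tau+\delta^{-2}A_j.
\end{equation}
We also find deterministic integers $\gamma_j(h)\ge h$ and $h_0$, depending on $\tau$ but not on $n$, such that on a likely event the following hold for all integers $h\ge h_0$.
\begin{enumerate}[(a)]
\item $H_j(\tau)\le H_j(0)+C\tau+\xi$.
\item If $H_j(0)\le h+\tau$, then $X_j\le\gamma_j(h)$ on $[0,\tau]$.
\item Suppose that $H_j(0)\le h+\Theta\tau$, and that some $m$ with $m_j=\gamma_j(h)$ satisfies \eqref{eq:service} and $X_J\le m$ on $[0,\tau]$. Then $H_j(\tau)\le h+\xi$.
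\end{enumerate}
In these two steps we write $\lambda=\lambda_j$.

\medskip
\emph{Step 2: FCFS queues.}
Take $H_j=X_j$ and $\gamma_j(h)=h+\lceil(1+2\lambda)\tau\rceil$. Only (c) needs proof. Call a customer \emph{heavy} if it belongs to a run of $\lceil(1+2\delta)\lambda\tau\rceil$ consecutive customers with total requirement at least $(1+8\delta)\lambda\tau$. By the ergodic theorem and dominated convergence, the load brought by heavy customers tends to zero as $\tau\to\infty$. By \eqref{eq:campbell}, it is likely that they receive less than $\lambda\tau$ during $[0,\tau]$.

Assume the hypothesis of (c), and suppose that $X_j(\tau)>h$. Then fewer than $A_j+\Theta\tau\le(1+2\delta)\lambda\tau$ customers depart, and $h-2\lambda\tau<X_j\le m_j$ throughout. For $h_0$ large, partial monotonicity and (F) give
\[
 \phi_j(X(t))\ge\phi_j(X_I(t),m)-\delta\lambda.
\]
The queue therefore performs at least $(1+8\delta)\lambda\tau$ units of work, on at most $\lceil(1+2\delta)\lambda\tau\rceil$ consecutive customers. They are all heavy by admissibility, which is a contradiction.

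\medskip
\emph{Step 3: PS queues.}
Let $u_k(t)\le\sigma_k$ be the service attained by a customer present at time $t$. For real $h>0$, put $g_k(t,h)=1$ if $\sigma_k>K$, and otherwise
\[
 g_k(t,h)=\frac1{\bar\sigma_k}\Bigl(\min\Bigl\{\frac{\lambda(t-t_k)}h-\delta,\ \bar\sigma_k\Bigr\}-u_k(t)\Bigr)^+.
\]
This number lies in $[0,1]$ and decreases in $h$. It measures how far $k$ lags behind service at rate $\lambda/h$. Let $H_j(t)$ be the least positive integer $h$ such that $\sum_k g_k(t,h)\le\delta^2h$, where the sum is over the customers present. The inequality then holds for all real $h\ge H_j(t)$.

If $h'=h+\lambda\tau/\delta$, then $\lambda(a+\tau)/h'\le\max(\lambda a/h,\delta)$ for every age $a\ge0$. Thus $g_k(\tau,h')\le g_k(0,h)$ for customers present at both times, while $g_k(\tau,h')=0$ for new arrivals with $\sigma_k\le K$. This proves (a) and \eqref{eq:crude}.

Let $Z(h)$ count the $k\le0$ with $\sigma_k\le K$ and $\lambda|t_k|<(\bar\sigma_k+\delta)h$. Every other customer present at time $0$ has $g_k(0,h)\ge(\bar\sigma_k-\sigma_k)/\bar\sigma_k\ge\delta/2$. Hence
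\[
 X_j(0)\le Z(h)+2\delta h\qquad\text{for all } h\ge H_j(0).
\]
As $Z$ is finite and does not depend on $n$, it follows that $H_j(0)\to\infty$ in probability. Splitting $(0,K]$ into short intervals and using the ergodic theorem, we get
\[
 \limsup_{h\to\infty}Z(h)/h\le\E^0(\bar\sigma_0+\delta)=1+3\delta\quad\text{a.s.}
\]
So it is likely that $X_j(0)\le(1+6\delta)h$ for all $h\ge H_j(0)$. This gives (b) with $\gamma_j(h)=\lfloor(1+7\delta)h\rfloor$ and $h_0$ large.

Now assume the hypothesis of (c), and suppose that $H_j(\tau)>h+\xi$. Then $\sum_k g_k(\tau,h)>\delta^2(h+\xi)$. If $h_0\ge\lambda\tau/\delta$, new arrivals contribute at most $\delta^2\xi$ to this sum. Let $Q$ be the set of customers who are present throughout $[0,\tau]$ and have $g_k(\tau,h)>0$. Then
\[
 \delta^2h<\sum_{k\in Q}g_k(\tau,h)\le|Q|\le m_j\le2h.
\]
By (P) and \eqref{eq:service}, each customer in $Q$ receives during $[0,\tau]$ at least
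\begin{equation}
\label{eq:each}
 (1+9\delta)\lambda\tau/m_j\ge(1+\delta)\lambda\tau/h.
\end{equation}
Put $h^+=h+\Theta\tau$. Let $k\in Q$ have $\sigma_k\le K$ and age $a$ at time $0$. In passing from $(0,h^+)$ to $(\tau,h)$, the minimum in the definition of $g_k$ can increase only if $\lambda a/h^+<\bar\sigma_k+\delta\le2\bar\sigma_k$. It then increases by at most
\[
 \frac{\lambda(a+\tau)}h-\frac{\lambda a}{h^+}
 =\Bigl(\lambda+\frac{\lambda a}{h^+}\Theta\Bigr)\frac\tau h
 \le(\lambda+2\bar\sigma_k\Theta)\frac\tau h.
\]
Together with \eqref{eq:each}, this yields
\[
 g_k(\tau,h)\le g_k(0,h^+)+(2\Theta-\delta\lambda/\bar\sigma_k)\,\tau/h.
\]
For the other members of $Q$, $g_k$ does not change. Summing over $Q$ and using $h^+\ge H_j(0)$, we obtain
\[
 \sum_{k\in Q:\,\sigma_k\le K}\frac1{\bar\sigma_k}<\frac{5\Theta h}{\delta\lambda}.
\]
This is impossible if $\Theta=0$. If $\Theta>0$, it shows that fewer than $\delta^2h/2$ members of $Q$ have $\bar\sigma_k\le\kappa_j(\Theta)$. By \eqref{eq:each}, the remaining members together receive at least $\delta^2\lambda\tau/2$. Thus $B(\Theta)$ occurs, contrary to the definition of $\Theta$. This proves (c).

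\medskip
\emph{Step 4: the path.}
Take a common large $h_0$. For an integer vector $h\ge h_0e$, let $i(h)=j(m)$, where $m=(\gamma_j(h_j))_{j\in J}$. By (b) and (c), on a likely event we have, for all such $h$,
\begin{equation}
\label{eq:step}
 H(0)\le h+\Theta\tau e\quad\Longrightarrow\quad H_{i(h)}(\tau)\le h_{i(h)}+\xi.
\end{equation}
Let $G$ be the part of this event on which (a) holds, $H(0)\ge(h_0+\tau)e$, and $H(\tau)\le Me$. It is still likely if the integer $M=M(n,\tau)$ is large enough.

Construct a deterministic lattice path from $Me$ down to $0$, stepping from $h$ to $h-e_{i(h)}$ as long as $h\ge h_0e$, and descending arbitrarily afterwards. Extend it upwards from $Me$ so that all coordinates tend to infinity, and enumerate it in increasing order as $p(0)=0,p(1),\dots$. Define $q_i$ by linear interpolation of the values $q_i(0)=0$ and $q_i(l)=p_i(l)$, taken at those $l$ for which $p(l)-p(l-1)=e_i$. Then $q_i$ is an increasing homeomorphism, and $\lfloor q(s)\rfloor=p(\lfloor s\rfloor)$. Let $V$ be given by Lemma~\ref{lem:lyapunov}.

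On $G$, we claim that part (ii) of the lemma applies with
\[
 x=H(0)+e,\quad x'=(H(\tau)-(1+\xi)e)^+,\quad a=\Theta\tau,\quad b=C\tau.
\]
The first two hypotheses are clear. Suppose that $x\le q(s)+ae$, and put $p=\lfloor q(s)\rfloor$. Then $H(0)\le p+\Theta\tau e$, so $p\ge h_0e$. If $p_i\ge M$, then $H_i(\tau)\le p_i$. Otherwise the path contains a point $h\ge p$ with $h_i=p_i+1$ and $i(h)=i$, and \eqref{eq:step} gives $H_i(\tau)\le p_i+1+\xi$. Thus $x'\le q(s)$, as claimed.

Consequently, $\Delta=V(H(\tau)+e)-V(H(0)+e)$ satisfies
\[
 \Delta\le\tau\max_l\,(\nu Cc_{l+1}-\Theta c_l)+\nu c_1(2+\xi)\qquad\text{on } G.
\]
By \eqref{eq:crude}, we always have $\Delta/\tau\le\nu c_1(C+\delta^{-2}\sum_jA_j/\tau)$, and this bound is uniformly integrable. Using \eqref{eq:mean} and the choice of $K$, we find that $\E\Delta<0$ for suitably large $\tau$ and $n$. However, $V(H(0)+e)$ and $V(H(\tau)+e)$ have the same law and $\E\Delta^+<\infty$. Truncating $V$ and applying Fatou's lemma gives $\E\Delta\ge0$, a contradiction.
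\end{proof}

\section{Stability results for queueing systems}
\label{sec:results}

\subsection{Partially decreasing service allocations}

Following~\cite{BJL}, put
\[
 \phi_i^I(y)=\liminf_{m\to\infty}\phi_i(y,m),\qquad y\in\Z_+^I.
\]
For $i\in I$ this is a limit, equal to $\inf_m\phi_i(y,m)$. The queues in $I$ with the allocation $(\phi_i^I)_{i\in I}$ form the \emph{saturated system} on $I$, which inherits our standing assumptions. We call its regimes \emph{$I$-regimes} and denote them by their queue length processes $Y$. Since $\phi_i^I(y)\le\phi_i(y,m)$ for $i\in I$, the restriction of any regime to $I$ is an $I$-regime. For $I=\emptyset$ there is one trivial $I$-regime.

A \emph{bottleneck} is a pair $(I,Y)$, where $I$ is a proper subset of $\{1,\dots,N\}$ and $Y$ is an $I$-regime satisfying \eqref{eq:bottleneck}. We let $\cS(\phi)$ be the set of $\rho\in(0,\infty)^N$ with no bottleneck. Thus $\rho\in\cS(\phi)$ means that
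\[
 \liminf_{m\to\infty}\ \max_{j\notin I}\ \bigl[\E\phi_j(Y(0),m)-\rho_j\bigr]>0
\]
for every proper subset $I$ and every $I$-regime $Y$. A bottleneck remains one when the loads are increased, so $\cS(\phi)$ is a decreasing set.

\begin{theorem}
\label{thm:robust}
Let the input be stationary and ergodic with finite loads, and let $\phi$ be bounded and partially decreasing, with (F) at the FCFS queues and (P) at the PS queues. Then the system is robustly stable if and only if $\rho\in\cS(\phi)$. In particular, $\cS(\phi)$ is open, and $X[x]$ is stable for all $x$ whenever $\rho\in\cS(\phi)$.
\end{theorem}

We need two constructions of stationary schedules. The first starts from an unstable process. The second starts from a bottleneck and is carried out in Appendix~\ref{app:regimes}.

\begin{lemma}
\label{lem:envelope}
Suppose that $X[x]$ is unstable for some $x$. After increasing the requirements by stationary marks of arbitrarily small load, there is an increasing sequence of regimes whose limit is not finite.
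\end{lemma}

\begin{proof}
Let $d^{s,r}$ be the following schedule. Start the system in $x$ at time $s$, regard the initial customers as present since their arrival, and remove everybody at time $s+r$. All other customers leave on arrival. The initial customers of queue $i$ are those with $t_k\le s<t_{k+x_i}$, and they receive at most $\sigma_k+\|\phi\|(t_{k+x_i}-t_k)$. The others receive at most $\sigma_k$.

Let $\Pi$ be an independent Poisson process of rate $\alpha$, and put $D^r=\sup_{s\in\Pi}d^{s,r}$. This schedule is stationary. It is finite, because a customer of queue $i$ present at time $t$ either arrived after $t-r$ or is among the last $x_i$ arrivals up to that time. By Lemma~\ref{lem:lattice}, it is admissible for the requirements
\[
 \sigma_k+\|\phi\|(t_{k+x_i}-t_k)\,1\bigl(\Pi\cap[t_k,t_{k+x_i})\ne\emptyset\bigr).
\]
The marks $t_{k+x_i}-t_k$ have load $x_i$, so the added load vanishes as $\alpha\to0$.

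Let $D=\lim_r D^r$. Conditioning on $\Pi$ having exactly one point in $[-t,1-t]$, we get, for $t\ge1$,
\[
 \pr(|X^D(0)|>a)\ge\alpha\exp(-\alpha)\int_{t-1}^t\pr(|X[x](u)|>a)\,du.
\]
For $u\in[t-1,t]$, the difference $|X[x](t)|-|X[x](u)|$ is at most the number of arrivals in $(t-1,t]$. Hence $X[x]$ would be stable if $D$ were finite.
\end{proof}

\begin{lemma}
\label{lem:regimes}
Let $(I,Y)$ be a bottleneck, and let $c>1$ and $\epsilon>0$. There is a finite stationary schedule $d$ such that $\pr(\min_{j\in J}X_j^d(0)\ge1/\epsilon)\ge1-\epsilon$, and such that the marks $(w_k(d)-c\sigma_k)^+$ have load at most $\epsilon$ in each queue.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Suppose that the system is not robustly stable. By Lemma~\ref{lem:envelope}, for each $l\ge1$ there are requirements $\sigma^l\ge\sigma$ with added load at most $2^{-l}$, and regimes $D^{l,r}$ for $\sigma^l$ which increase in $r$ to a schedule that is not finite. Put
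\[
 \hat\sigma^n=\sup_{l\ge n}\sigma^l,\qquad
 \hat D^{n,r}=\max_{n\le l\le n+r}D^{l,r},\qquad
 \hat D^n=\lim_{r\to\infty}\hat D^{n,r}.
\]
Then $\hat\sigma^n$ has added load at most $2^{1-n}$ and decreases to $\sigma$, and $\hat D^{n,r}$ is a regime for $\hat\sigma^n$. The schedules $\hat D^n$ decrease in $n$, so for large $n$ they all have the same nonempty set $J$ of infinite queues. Applying Lemma~\ref{lem:lattice}(iii) in the saturated system, first in $r$ and then in $n$, we see that the restrictions of $\hat D^n$ to $I$ decrease to an $I$-regime $Y$ for $\sigma$. By stationarity it a.s.\ has no departure at time $0$, so $X_I^{\hat D^n}(0)=Y(0)$ eventually.

If $r(n)$ grows fast enough, the schedules $\hat D^{n,r(n)}$ therefore satisfy (i) and (ii) of Proposition~\ref{prop:drift}. For $n\ge n_0$ they are all regimes for $\hat\sigma^{n_0}$. Hence the left side of \eqref{eq:bottleneck} is at most $2^{1-n_0}$ for every $n_0$, and $(I,Y)$ is a bottleneck.

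Conversely, suppose that there is a bottleneck, and fix $c\in(1,2)$. Put $\epsilon_n=(c-1)2^{-n}$, let $d^n$ be given by Lemma~\ref{lem:regimes} for $\epsilon_n$, and put $a_k^n=(w_k(d^n)-c\sigma_k)^+$. Choose $T_n$ such that, with positive probability, all customers present in $d^n$ at time $0$ have left by time $T_n$. Let $\Pi_n$ be an independent Poisson process. Put $b_k^n=\|\phi\|T_n$ if $t_k\in(s,s+T_n]$ for some $s\in\Pi_n$, and $b_k^n=0$ otherwise. We take the rate of $\Pi_n$ so small that $b^n$ has load at most $\epsilon_n$.

Almost surely there is a positive $s\in\Pi_n$ such that all customers present in $d^n$ at time $s$ have left by $s+T_n$. Modify $d^n$ by letting all customers with $t_k\le s$ leave on arrival. The new schedule is empty at time $s$, agrees with $d^n$ after $s+T_n$, and is admissible for $c\sigma+a^n+b^n$. By Lemma~\ref{lem:comparison}, the system with requirements
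\[
 c\Bigl(c\sigma+\sum_n(a^n+b^n)\Bigr)
\]
eventually dominates each $X^{d^n}$. Its queues in $J$ thus tend to infinity in probability. The added load vanishes as $c\downarrow1$, so the original system is not robustly stable.

Finally, robust stability at $\rho$ implies robust stability at $c\rho$ for some $c>1$. As $\cS(\phi)$ is decreasing, it is open.
\end{proof}

The next result shows that the criterion is recursive in the number of queues, and relates it to stationary distributions.

\begin{proposition}
\label{prop:compute}
\begin{enumerate}[(i)]
\item If there is a bottleneck, then there is one, say $(I,Y)$, such that the saturated system on $I$ has no bottleneck.
\item Assume Poisson input, and suppose that the saturated system on $I$ converges in law to $\pi^I$ from every initial state. Then $\pi^I$ is the stochastically largest law of $Y(0)$ among $I$-regimes. It therefore suffices to test \eqref{eq:bottleneck} with this law.
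\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a bottleneck $(I,Y)$ with $I$ minimal, and suppose that the saturated system on $I$ has a bottleneck $(I',Y')$. Let $Y''$ be the $I'$-regime given by the maximum of the schedules of $Y'$ and $Y_{I'}$. Given $\epsilon>0$, choose a large $m'\in\Z_+^{I\setminus I'}$ such that $\pr(Y_{I\setminus I'}(0)\not\le m')\le\epsilon$ and $\E\phi_j^I(Y'(0),m')\le\rho_j+\epsilon$ for all $j\in I\setminus I'$. Then take $m$ far along a sequence attaining the lower limit in \eqref{eq:bottleneck}. By monotonicity and bounded convergence,
\[
 \E\phi_j(Y''(0),m',m)\le\rho_j+(2+\|\phi\|)\epsilon\qquad\text{for all } j\notin I'.
\]
So $(I',Y'')$ is a bottleneck of the full system, contradicting minimality.

(ii) With Poisson input, a.s.\ no departure coincides with an arrival, so Lemma~\ref{lem:comparison} holds without strictness. For large $x$, the saturated system started in $x$ therefore dominates a given $I$-regime forever, with probability close to one. Hence $Y(0)$ is stochastically less than $\pi^I$. The same lemma shows that the trajectories started empty at time $s$ increase as $s\to-\infty$. Their limit is stationary with marginal law $\pi^I$, and it is admissible by Lemma~\ref{lem:lattice}(iii).
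\end{proof}

\subsection{Service allocations without gain of scale}

To obtain instability without perturbing the input, a bottleneck must persist as the queues grow. We say that $\phi$ has \emph{no gain of scale} if, for all $J$, $j\in J$ and $y\in\Z_+^I$,
\begin{equation}
 \limsup_{m\to\infty}\ \limsup_{n\to\infty}\ [\phi_j(y,nm)-\phi_j(y,m)]\le0, \tag{R}
\end{equation}
where $n$ runs through the integers. This holds whenever all the limits $\lim_m\phi_j(y,m)$ exist, and also for the homogeneous allocations of Section~\ref{sec:homogeneous}.

\begin{theorem}
\label{thm:sharp}
In addition to the hypotheses of Theorem~\ref{thm:robust}, assume Poisson input and (R). If $\rho\in\cS(\phi)$, then $X[x]$ is stable for all $x$. If $\rho$ lies outside the closure of $\cS(\phi)$, then there is a nonempty set $J$ such that, for all $x$, almost surely
\begin{equation}
\label{eq:growth}
 \liminf_{t\to\infty}X_j[x](t)/t>0\qquad\text{for all } j\in J.
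\end{equation}
\end{theorem}

The following lemma does not require Poisson input. We write $\mu f=\sum_y\mu(y)f(y)$.

\begin{lemma}
\label{lem:growth}
Assume (R). Let $Y$ be the queue length process of a random schedule on $I$ that is admissible for the allocation $(\phi_i(\cdot,m^0))_{i\in I}$, for some $m^0\in\Z_+^J$. Suppose that its occupation measure on $[0,t]$ converges a.s.\ to a deterministic probability measure $\mu$, and that
\[
 \liminf_{m\to\infty}\ \max_{j\in J}\ [\mu\phi_j(\cdot,m)-\rho_j]<0.
\]
Then, for the requirements $c\sigma$ with any $c>1$, the probability of \eqref{eq:growth} tends to one as $x\to\infty$.
\end{lemma}

\begin{proof}
For $m\ge e$ and an integer $n_0$, put
\[
 \psi_j(y)=\sup\{\phi_j(y,z):\ n\ge n_0,\ z\ge nm,\ z_j\le n(m_j+1)\}.
\]
For such a $z$, let $n'=\lfloor z_j/(m_j+1)\rfloor\le n$. Then $z\ge n'(m+e_j)$, and the $j$th coordinates of these vectors differ by at most $m_j$. Since the inequality in (F) holds at all queues,
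\[
 \lim_{n_0\to\infty}\psi_j(y)\le\limsup_{n\to\infty}\phi_j(y,n(m+e_j)).
\]
By (R) and (F), the right side is at most $\phi_j(y,m)+o(1)$ as $m\to\infty$. By bounded convergence we can fix $m$ and $n_0$ such that $\mu\psi_j<\rho_j$ for all $j\in J$.

We extend the schedule to $J$, starting empty at time $0$ and letting each customer leave once it has received $\sigma_k$ at certain nominal rates. Let $r_j(t)=\psi_j(Y(t))+a_j$, where $a_j>0$ is such that the time average $\bar r_j=\mu\psi_j+a_j$ is less than $\rho_j$. Let $\beta>0$ be small.

An FCFS queue is served at the nominal rate $r_j(t)$. It is overloaded, so its length grows at the rate $\lambda_j(1-\bar r_j/\rho_j)$. We choose $a_j$ to make this equal to $\beta(m_j+1/2)$.

In a PS queue we fix $a_j$ and serve each customer at the nominal rate $r_j(t)/(\beta m_jt)$. For $u\in(0,1)$, the integral of this rate over $[ut,t]$ tends to $\bar r_j\log(1/u)/(\beta m_j)$. Counting the customers by arrival time and requirement, as in~\cite{JR}, we find that the queue length divided by $t$ has lower limit at least
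\[
 \lambda_j\E^0\bigl[1-\exp(-\beta m_j\sigma_0/\bar r_j)\bigr].
\]
This exceeds $\beta m_j$ for small $\beta$, because $\bar r_j<\rho_j$.

Let $d$ be the full schedule, and write $n=\lceil\beta t\rceil$. After a finite random time $T$ we have $n\ge n_0$ and $X_J^d(t)\ge nm\ge m^0$, and also $X_j^d(t)\le n(m_j+1)$ at the FCFS queues of $J$. From then on, the rates prescribed by $\phi$ are at most the nominal rates in $J$, and at most the rates given by $\phi(\cdot,m^0)$ in $I$. So no customer receives more than $\sigma_k$ after time $T$.

Choose a large deterministic $s$, and then a large $x$. With probability close to one, $T\le s$ and all customers present in $d$ at time $s$ belong to the system started in $x$ at time $s$. Lemma~\ref{lem:comparison} and the stationarity of the input complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Stability follows from Theorem~\ref{thm:robust}. Outside the closure of $\cS(\phi)$, a bottleneck exists even after a slight reduction of all requirements. It thus suffices to take a bottleneck $(I,Y)$ for $\sigma$, and to prove \eqref{eq:growth} for the requirements $c^5\sigma$ with an arbitrary $c>1$.

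Choose $\epsilon>0$ with $4\epsilon\|\phi\|<(c^3-1)\min_j\rho_j$. By Lemma~\ref{lem:comparison}, the saturated system with requirements $c\sigma$ and a large initial state dominates $Y$ forever with probability at least $1-\epsilon$. Let $Y'$ describe the saturated system with requirements $c^2\sigma$, started empty. By Lemma~\ref{lem:burst}, there is a $\tau$ such that
\[
 \frac1\tau\int_0^\tau\E f(Y'(t))\,dt\le\E f(Y(0))+3\epsilon
\]
for all decreasing $f:\Z_+^I\to[0,1]$.

Run $Y'$ until time $\tau$ and then remove all customers. This schedule involves finitely many customers and states. For a large $m^0$, it is therefore admissible for $\phi(\cdot,m^0)$ and $c^3\sigma$ with probability at least $1-\epsilon$. When it is not, we let all its customers leave on arrival instead. Repeat this construction on each interval $(l\tau,(l+1)\tau]$. The blocks are i.i.d., so the occupation measure converges a.s.\ to a probability measure $\mu$, and $\mu f\le\E f(Y(0))+4\epsilon$ for all $f$ as above.

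Since $\phi_j(\cdot,m)$ is decreasing for $j\in J$, the hypotheses of Lemma~\ref{lem:growth} hold for the requirements $c^3\sigma$. So with requirements $c^4\sigma$, the probability of \eqref{eq:growth} is arbitrarily close to one for suitable initial states. By Lemma~\ref{lem:burst}, with requirements $c^5\sigma$ it equals one for every initial state.
\end{proof}

\subsection{Service allocations with uniform limits}

The allocation has \emph{uniform limits} if, for each $I$, we have $\phi(y,m)\to\phi^I(y)$ uniformly in $y$ as $m\to\infty$. This implies (F) and (R). For $j\notin I$, define
\[
 L_j^I(\rho)=\inf_Y\E\phi_j^I(Y(0)),
\]
where the infimum is over all $I$-regimes.

\begin{theorem}
\label{thm:uniform}
Let the input be stationary and ergodic with finite loads. Let $\phi$ be bounded and partially decreasing with uniform limits, and assume (P) at the PS queues. Then $\rho\in\cS(\phi)$ if and only if the queues can be labeled so that
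\begin{equation}
\label{eq:order}
 \rho_i<L_i^{\{1,\dots,i-1\}}(\rho),\qquad i=1,\dots,N,
\end{equation}
and in that case $X[x]$ is stable for all $x$. Outside the closure of $\cS(\phi)$, the process $X[x]$ is unstable for all $x$ if the input is Poisson, and for all large $x$ if the rates $\phi_i$ are bounded away from zero on $\{x_i\ge1\}$.
\end{theorem}

\begin{proof}
Let $\rho\in\cS(\phi)$, and suppose that some proper subset $I$ has $L_j^I(\rho)\le\rho_j$ for all $j\notin I$. For $c>1$, choose for each such $j$ an $I$-regime with $\E\phi_j^I(Y(0))<c\rho_j$. The maximum of these regimes is a bottleneck for $c\rho$. As $\cS(\phi)$ is open, this is impossible for $c$ near one. Hence the labels in \eqref{eq:order} can be assigned one at a time.

Conversely, assume \eqref{eq:order}, and let $Y$ be an $I$-regime. Let $j$ be the smallest label outside $I$, and put $I'=\{1,\dots,j-1\}$. Then $Y_{I'}$ is an $I'$-regime, and $\phi_j^I(y)\ge\phi_j^{I'}(y_{I'})$. So $\E\phi_j^I(Y(0))\ge L_j^{I'}(\rho)>\rho_j$, and $(I,Y)$ is not a bottleneck.

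In view of Theorems~\ref{thm:robust} and~\ref{thm:sharp}, only the last assertion remains. Let $(I,Y)$ be a bottleneck for $\sigma$, and let $c>1$. For large $m^0$ we have $\phi_i(y,m^0)\le c\phi_i^I(y)$ whenever $i\in I$ and $y_i\ge1$. Thus $Y$ satisfies the hypotheses of Lemma~\ref{lem:growth} for $c\sigma$, which gives instability for $c^2\sigma$ and all large $x$.
\end{proof}

For Poisson input with exponential requirements, the saturated systems met along an ordering that satisfies the inequalities of~\cite{BJL} converge in law, by Lemma~4 and Proposition~2 there. Our Proposition~\ref{prop:compute}(ii) then identifies \eqref{eq:order} with those inequalities, one index at a time. Theorem~\ref{thm:uniform} thus contains the stability dichotomy of~\cite[Theorem~4]{BJL}. For FCFS, it extends that dichotomy to all service distributions with finite means, with no additional hypothesis on $\phi$.

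\section{Applications}
\label{sec:applications}

\subsection{Homogeneous allocations and interference networks}
\label{sec:homogeneous}

Suppose that $\phi$ is partially decreasing and extends to a continuous function on $\R_+^N\setminus\{0\}$ with $\phi(cx)=\phi(x)$ for $c>0$. Then $\phi(x+z)-\phi(x)\to0$ as $|x|\to\infty$ for each $z$. So (F) and (R) hold, and $Y$ drops out of \eqref{eq:bottleneck}. Taking limit points of $(0,m)/|m|$, we find that $\rho\in\cS(\phi)$ if and only if
\[
 \text{every } v\in\R_+^N\setminus\{0\}\ \text{has an index } j\ \text{with } v_j>0\ \text{and } \rho_j<\phi_j(v).
\]
Conditions of this kind are known in Markovian models~\cite{SS,PS}. Here they hold for all service distributions with finite means, and the region depends on the input only through the loads.

The interference networks of~\cite{SBF}, taken with finitely many queues, have
\[
 \phi_i(x)=\frac{x_i}{\sum_ja_{ij}x_j},\qquad a_{ij}\ge0,\quad a_{ii}>0,
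\]
with $0/0=0$. This may be discontinuous at the boundary of the orthant. However, it satisfies (P) and (R), and $\phi_j(y,m)-\phi_j(0,m)\to0$ for $j\in J$.

Let $A$ be the matrix $(\rho_ia_{ij})$. A bottleneck yields, for every $\epsilon>0$, a nonzero $v\ge0$ with $Av\ge(1-\epsilon)v$, so the spectral radius $r(A)$ is at least one. Conversely, if $r(A)\ge1$, the support of a nonnegative Perron vector is the set $J$ of a bottleneck. With any mixture of FCFS and PS and any stationary ergodic input, the network is therefore robustly stable exactly when $r(A)<1$. With Poisson input it is transient when $r(A)>1$.

\subsection{Two base stations with general file sizes}

Consider two PS queues with Poisson input. Assume uniform limits, (P), and $\phi_i^{\{i\}}(y)>0$ for $y\ge1$. If $\rho_1<\phi_1^\emptyset$, the saturated system on $\{1\}$ is a single stable PS queue with state-dependent speed. For every service distribution, its limit law is~\cite{Co}
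\[
 \pi(y)\propto\prod_{z=1}^y\frac{\rho_1}{\phi_1^{\{1\}}(z)}.
\]
The same holds with the queues interchanged. By Proposition~\ref{prop:compute}(ii) and Theorem~\ref{thm:uniform}, the stability region is insensitive to the service distributions, up to its boundary. The numerical examples of~\cite[Section~5.2]{BJL} satisfy (P), because the gain $\min(3,\log(1+x_i))$ is concave and vanishes at zero. The full stability regions computed there are hence valid for arbitrary file size distributions with the same means.

\subsection{Three counterexamples}

\paragraph{Condition (F) cannot be dropped.}
Take two queues with $\phi_1(x)=1(x_1\ge x_2)$ and $\phi_2(x)=1(x_2\ge x_1)$. The definition gives $\cS(\phi)=(0,1)^2$. Let the input be Poisson with rates $0.9$ and unit-mean exponential requirements. Suppose that there is a stationary distribution, and let $p$ be its mass on the diagonal. Balancing arrivals and departures gives $1.8\le1+p$. The diagonal is left at rate at least $1.8$ and entered at rate at most $1.9$, so $1.8p\le1.9(1-p)$. These inequalities are incompatible, and the system is unstable.

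\paragraph{Condition (R) cannot be dropped from Theorem~\ref{thm:sharp}.}
Take one queue with $\phi(x)=3+\sin\log x$ for $x\ge1$. It satisfies (P), and $\cS(\phi)=(0,2)$. With Poisson input and exponential requirements, the queue is positive recurrent whenever $\rho$ is less than
\[
 \liminf_{n\to\infty}\Bigl(\prod_{x=1}^n\phi(x)\Bigr)^{1/n}
 =\min_{a\in[0,2\pi]}\exp\int_0^1\log\bigl(3+\sin(a+\log u)\bigr)\,du,
\]
and this number is strictly greater than $2$.

\paragraph{Condition (P) cannot be dropped, even under uniform limits.}
Take four PS queues with Poisson input and all requirements equal to one. Let $\lambda_2=1$, $\lambda_3=1/3$, $\lambda_1,\lambda_4<1$ and $M>1$, and put
\[
 \phi_1=\phi_4=1,\qquad \phi_3(x)=1(x_2=0),\qquad
 \phi_2(x)=\begin{cases}M,&x_1=0\text{ or }x_2\ge2,\\ \tfrac14\,1(x_4=0),&\text{otherwise.}\end{cases}
\]
This allocation is partially decreasing and has uniform limits.

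Consider first the limit $M=\infty$. Queue~2 then holds at most one customer, and it is empty whenever queue~1 is. While queue~1 is busy, an arrival that finds residual work $u$ leaves residual work $1-u$.

If queue~4 is saturated, a lone customer gets no service while queue~1 is busy, so it leaves together with the next arrival. Queue~2 is then empty exactly when it has had an even number of arrivals since queue~1 was last empty. This has probability at least $1/2$.

If instead queue~4 stays empty and queue~1 stays busy, the mean time to empty from residual work $u$ is $f(u)=4u+16u(1-u)$. Indeed, $f$ is bounded, $f(0)=0$, and
\[
 -f'(u)/4+f(1-u)-f(u)=-1.
\]
Busy periods then have mean $f(1)=4$, and queue~2 is empty a fraction $1/5$ of the time. For $\lambda_1$ close to one and $\lambda_4$ close to zero, this situation prevails throughout a long time window with high probability. We can therefore fix $\lambda_1$ and $\lambda_4$ so that, in the actual system, the expected long-run fraction of time with queue~2 empty is below $1/4$.

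These two estimates persist, up to an error $o(1)$, for finite $M\to\infty$. To see this, look back from a large time $t$ to the last idle period of queue~1. Its distance from $t$ is tight, and its length is bounded away from zero in probability. The workload of queue~2 exceeds that of an M/D/1 queue of speed $M$ by at most one, so queue~2 is empty at the end of that period with probability $1-o(1)$. From there on, its trajectory on a bounded interval converges a.s.\ to the one described above, away from the finitely many event times.

For large $M$, the limit law of the saturated system on $\{1,2\}$ thus gives queue~3 a mean rate above $1/3$. The inequalities of~\cite{BJL}, evaluated with the limit laws of the saturated systems, hold in the order $1,2,3,4$, the other three being $\lambda_1<1$, $\lambda_2<M$ and $\lambda_4<1$. In the actual system, however, queue~3 is offered a mean rate below $1/3$. Hence $\E X_3(t)$ grows linearly, and since $X_3(t)/t$ is uniformly integrable, the system is unstable.

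\section{Conclusion}
\label{sec:conclusion}

Saturated subsystems determine robust stability exactly, for all stationary ergodic inputs with finite loads and without any convergence of the service rates at infinity. For Poisson input and allocations without gain of scale, they also determine ordinary stability up to the boundary of the region. We have not decided ordinary stability on that boundary, which depends on finer properties of $\phi$ even for one queue~\cite{BJL}. When (F) or (P) fails, or when (R) fails and ordinary stability is at issue, the counterexamples show that a different criterion is needed. Finding one for general service times remains open.

\appendix

\section{Appendix}

\subsection{A Lipschitz Lyapunov function}
\label{app:lyapunov}

\begin{proof}[Proof of Lemma~\ref{lem:lyapunov}]
For $y\in\R_+^\nu$, call $s_i=q_i^{-1}(y_i)$ the rank of coordinate $i$, and let $n_y(s)$ be the number of ranks that are at least $s$. Define
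\[
 U(y)=\sum_i\int_0^{s_i}c_{n_y(s)}\,dq_i(s),\qquad V(x)=\inf_{y\ge x}U(y).
\]
Clearly $V$ is increasing. If $y'\ge y$ has ranks $s_i'$, then $n_{y'}\ge n_y$, and hence
\begin{equation}
\label{eq:raise}
 U(y')-U(y)\le\sum_i\int_{s_i}^{s_i'}c_{n_{y'}(s)}\,dq_i(s).
\end{equation}
Taking $y'=y+be$ proves (i).

For (ii), fix $y\ge x$, and call the coordinates of maximal rank the leaders. Deform $y=y(0)$ during one unit of time as follows. The leaders keep a common rank and move down so that their sum decreases at rate $a$. Every other coordinate increases at rate $b$ until its rank meets that of the leaders, and from then on it is a leader. No coordinate falls by more than $a$, so $y(t)$ stays in $\R_+^\nu$.

There are at most $\nu$ phases with a fixed set of leaders. Consider a phase of length $t$ with $l$ leaders, and compute the change of $U$ by moving the leaders first. On the interval of ranks they vacate, $n_y$ was equal to $l$, and below it nothing changes. So $U$ decreases by exactly $c_lat$. Now move the other coordinates. Their ranks stay at or below that of the leaders, so $n_{y'}\ge l+1$ in \eqref{eq:raise}, and $U$ increases by at most $\nu bc_{l+1}t$. Summing over the phases gives
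\[
 U(y(1))\le U(y)+\max_l\,(\nu b\,c_{l+1}-a\,c_l).
\]

Let $s$ be the final rank of the leaders. Then $x\le y\le y(1)+ae\le q(s)+ae$, so $x'\le q(s)$ by hypothesis. Thus $x_i'\le y_i(1)$ for the final leaders. For the other coordinates, $x_i'\le y_i+b=y_i(1)$. Hence $V(x')\le U(y(1))$, and we conclude by taking the infimum over $y$.
\end{proof}

\subsection{Stationary schedules near a bottleneck}
\label{app:regimes}

\begin{proof}[Proof of Lemma~\ref{lem:regimes}]
By a diagonal argument, there is a sequence of $m\to\infty$ along which $\phi_j(y,m)\to\psi_j(y)$ for all $y$ and all $j\in J$, where $\E\psi_j(Y(0))\le\rho_j$. Below, $m$ is taken from this sequence. Choose $\beta>0$ such that $r_j(t)=\psi_j(Y(t))+\beta$ has mean $\bar r_j<c\rho_j$ for all $j\in J$. On $I$ we use the schedule of $Y$, with nominal rates given by $\phi^I$. On $J$ we construct schedules in which the nominal service of each customer is at most $c\sigma_k$.

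In a PS queue, serve each customer at the nominal rate $r_j(t)/m_j$ until it has received $c\sigma_k$. The sojourn times are at most $cm_j\sigma_k/\beta$, so the queue is finite by \eqref{eq:campbell}. The ergodic theorem, applied to the customers with requirements in each of finitely many short intervals, gives
\[
 \liminf_{m\to\infty}X_j^d(0)/m_j\ge c\rho_j/\bar r_j>1\quad\text{a.s.}
\]

In an FCFS queue, serve at the nominal rate $r_j(t)$, and push out the oldest customer whenever the length would exceed $m_j+b$, for an integer $b$ to be chosen. Formally, let $W(t)=\int_0^tr_j$, which is a homeomorphism of $\R$, and put $d_k=\max(t_k,\tilde d_k)$, where
\[
 W(\tilde d_k)=\min_{l\le k}\,\bigl[W(t_{l+m_j+b})+c(\sigma_{l+1}+\dots+\sigma_k)\bigr].
\]
The minimum exists because $\bar r_j<c\rho_j$. It satisfies
\[
 W(\tilde d_k)=\min\{W(\tilde d_{k-1})+c\sigma_k,\ W(t_{k+m_j+b})\}.
\]
Hence $d$ is a stationary schedule, the nominal service of customer $k$ is at most $c\sigma_k$, and $X_j^d\le m_j+b$.

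Moreover, $X_j^d(0)\ge m_j$ if $\tilde d_k>0$ for $k=1-m_j$, that is, if
\[
 c(\sigma_{k-u-b}+\dots+\sigma_k)>|W(t_{-u})|\qquad\text{for all integers } u\ge0.
\]
Choose $a$ with $\bar r_j<\lambda_ja<c\rho_j$. The last condition holds if the sum of
\[
 \sup_{u\ge0}\,\bigl[|W(t_{-u})|-au\bigr]\qquad\text{and}\qquad
 \sup_{u\ge1}\,\bigl[au-c(\sigma_{k-u+1}+\dots+\sigma_k)\bigr]
\]
is less than $a(b+1)$. The first supremum is a.s.\ finite. Under the Palm measure, the second is finite with a law that does not depend on $k$. It is therefore tight in $k$ under $\pr$ as well, since the law of the sequence of requirements under $\pr$ is absolutely continuous with respect to its Palm law. So $\pr(X_j^d(0)\ge m_j)\to1$ as $b\to\infty$, uniformly in $m$.

Now take $b$ large and then $m$ large. With probability close to one, we have $X_J^d(0)\ge m$ and $\phi_j(Y(0),m)\le\psi_j(Y(0))+\beta/2$ for all $j\in J$. On this event, by (F) and (P), no rate in $J$ at time $0$ exceeds its nominal value. In a queue $i\in I$ the total excess is at most $\phi_i(Y(0),m)-\phi_i^I(Y(0))$, whose mean tends to zero. Off this event, the total excess in any queue is at most $\|\phi\|$. The expected excess rate is thus arbitrarily small, and by \eqref{eq:campbell} so is the load of $(w_k(d)-c\sigma_k)^+$.
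\end{proof}

\end{document}
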